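# Dialgebras embed in conformal algebras: a proof by weighted means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov proved that every dialgebra of a variety embeds in a conformal algebra of the same variety. We give a direct proof from one formula: the conformal product of $a$ and $b$ is the weighted mean of $a\dashv b$ and $a\vdash b$. Every conformal monomial is then the weighted mean of the corresponding dialgebra monomials, and the theorem follows. The proof works over any field and for any variety defined by multilinear identities.

## 1. Introduction

Let $\Bbbk$ be any field, and let $\mathrm{Var}$ be a variety of nonassociative $\Bbbk$-algebras defined by a set $\Sigma$ of multilinear identities. A *conformal algebra* means a pseudo-algebra over $\Bbbk[T]$ in the sense of [1]. Every conformal algebra $C$ has an underlying dialgebra $C^{(0)}$. All definitions are recalled in §2.

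**Theorem** (Kolesnikov [4, Theorem 14]). *Every $\mathrm{Var}$-dialgebra $A$ is a subdialgebra of $C^{(0)}$ for some $\mathrm{Var}$-conformal algebra $C$.*

### Previous proofs

The original proof [4] defines a pseudo-product, in four cases, on the sum of $A[T]$ and a quotient of $A\otimes A$. Four lemmas compute the iterated products. A second quotient then imposes the identities.

The simplest previous proof I know has two stages. Put
$$D=\operatorname{span}\{a\dashv b-a\vdash b : a,b\in A\}.$$

1. Pozhidaev [9] makes $\bar A=A/D$ an algebra and $A$ a bimodule over it. He proves that the split null extension $\hat A=\bar A\oplus A$ belongs to $\mathrm{Var}$.
2. Gubarev and Kolesnikov [3] pass to the current algebra $\operatorname{Cur}\hat A$, which inherits the identities of $\hat A$. They check that $a\mapsto 1\otimes\bar a+T\otimes a$ embeds $A$ in $(\operatorname{Cur}\hat A)^{(0)}$.

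Kolesnikov and Voronin [6] give a full account of both stages, for operations of any arity at least two.

### What is new

We define the conformal algebra directly, as a space of $A$-valued Laurent polynomials:
$$
C=A[T]+T^{-1}D,\qquad
f*g=\frac{x\,\bigl(f(x)\dashv g(y)\bigr)+y\,\bigl(f(x)\vdash g(y)\bigr)}{x+y}.
\tag{$\star$}
$$
The proof consists of checking that the poles in $(\star)$ are admissible and observing that a mean of means is a mean. It replaces both stages above and quotes no earlier result.

| | Proof of [9] and [3] | This proof |
|---|---|---|
| Structures built | quotient algebra, bimodule, split null extension, current algebra | $C$ |
| To be shown well defined | the quotient product and two actions | one product |
| Transfer of identities | $A\to\hat A\to\operatorname{Cur}\hat A$ | $A\to C$ |
| Embedding | $a\mapsto 1\otimes\bar a+T\otimes a$ | inclusion of the constants |

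The algebra $C$ is free of rank $\dim A$ over $\Bbbk[T]$, whereas $\operatorname{Cur}\hat A$ has rank $\dim A+\dim\bar A$.

The whole proof is in §3. Section 4 is not needed for it. There we recover the theorems of Pozhidaev and Gubarev–Kolesnikov as a corollary, which also identifies $C$ with a subalgebra of $\operatorname{Cur}\hat A$. We also include the easy converse of the Theorem.

### Related ideas

The need to make $a\dashv b-a\vdash b$ divisible by $T$ is already visible in [4], where formal preimages under $T$ are adjoined. Here we simply divide by $T$. In the Lie case, $(\star)$ gives a bracket of the kind attached to 1-truncated conformal algebras [2, 7]. After rescaling by $T$, it also resembles Loday's Lie bracket on the tensor product of a Leibniz algebra and a Zinbiel algebra [8]. To my knowledge, formula $(\star)$ for general dialgebras and the proof by weighted means are new.

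## 2. Definitions

Monomials are nonassociative and multilinear, in letters $z_1,z_2,\dots$ taken in any order. Whenever we write a monomial as $u=vw$, the sets $I$ and $J$ index the letters of $v$ and $w$ respectively.

### Dialgebras

A *dialgebra* is a vector space $A$ with two bilinear products $\dashv$ and $\vdash$. It is a *0-dialgebra* if
$$(a\dashv b)\vdash c=(a\vdash b)\vdash c,\qquad a\dashv(b\dashv c)=a\dashv(b\vdash c).$$
Equivalently,
$$D\vdash A=0=A\dashv D. \tag{1}$$

For a monomial $u$ containing $z_i$, let $u_i$ be the dialgebra monomial with the same bracketing in which every product sign to the left of $z_i$ is $\vdash$ and every one to the right is $\dashv$. Extend $u\mapsto u_i$ linearly. A *$\mathrm{Var}$-dialgebra* is a 0-dialgebra satisfying $t_i=0$ for all $t\in\Sigma$ and $1\le i\le\deg t$ [5, Definition 1].

In a 0-dialgebra, for $u=vw$,
$$u_i=v_i\dashv w_j,\qquad u_j=v_i\vdash w_j\qquad\text{for all } i\in I,\ j\in J. \tag{2}$$
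Indeed, the first equality is the definition when $z_j$ is the first letter of $w$, and the second is the definition when $z_i$ is the last letter of $v$. Assume inductively that the values of the $v_i$ are all congruent modulo $D$, and likewise those of the $w_j$. Then (1) gives (2). In turn, (2) gives $u_i\equiv u_j\pmod D$, which continues the induction.

In [4], a $\mathrm{Var}$-dialgebra is defined as an algebra over the operad $\mathrm{Var}\otimes\mathrm{Perm}$, with $u\otimes e_i$ acting as $u_i$. In that language (1) and (2) are instances of the composition rule, and $t_i=0$ holds by definition. So the hypothesis of [4] implies ours.

### Conformal algebras

Let $C$ be a $\Bbbk[T]$-module. For a finite nonempty set $I$ of indices, write $\Bbbk[x_I]=\Bbbk[x_i:i\in I]$ and put
$$s_I=\sum_{i\in I}x_i,\qquad C_I=\Bbbk[x_I]\otimes_{\Bbbk[T]}C,$$
where $T$ acts on $\Bbbk[x_I]$ as multiplication by $s_I$. We abbreviate $x=x_1$ and $y=x_2$.

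A *conformal algebra* is such a module with a bilinear map $*:C\times C\to C_{\{1,2\}}$ satisfying
$$(Tf)*g=x\,(f*g),\qquad f*(Tg)=y\,(f*g). \tag{3}$$
For disjoint $I$ and $J$, the product extends to a map $C_I\times C_J\to C_{I\cup J}$. If $f*g=\sum_k r_k(x,y)\otimes c_k$, then
$$(p\otimes f)*(q\otimes g)=\sum_k p\,q\,r_k(s_I,s_J)\otimes c_k. \tag{4}$$

A multilinear polynomial $t(z_1,\dots,z_n)$ can therefore be evaluated at $z_i=1\otimes f_i\in C_{\{i\}}$. Call the result $t^*(f_1,\dots,f_n)$. Attaching the variable $x_i$ to the letter $z_i$ accounts for the permutations of tensor factors in [4, §1.4]. We call $C$ a *$\mathrm{Var}$-conformal algebra* if $t^*=0$ for all $t\in\Sigma$.

The dialgebra $C^{(0)}$ is the space $C$ with the products $\dashv$ and $\vdash$ given by $\varepsilon_1(f*g)$ and $\varepsilon_2(f*g)$ respectively, where
$$\varepsilon_1(r\otimes c)=r(T,0)\,c,\qquad \varepsilon_2(r\otimes c)=r(0,T)\,c.$$

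## 3. Proof of the Theorem

Let $A$ be a 0-dialgebra, and let $C$ be the $\Bbbk[T]$-module $A[T]+T^{-1}D\subseteq A[T,T^{-1}]$. We compute with $A$-valued rational functions, that is, in the scalar extension $\Bbbk(x_1,x_2,\dots)\otimes A$. It satisfies the same multilinear identities as $A$.

The ring $\Bbbk[x_I]$ is a polynomial ring over $\Bbbk[s_I]$ in all but one of the $x_i$. Hence the map $p\otimes f\mapsto p\,f(s_I)$ is injective, and we use it to identify
$$C_I=A[x_I]+s_I^{-1}D[x_I].$$

**Step 1. Formula $(\star)$ defines a conformal algebra.** Its numerator is
$$N(x,y)=\bigl(xf(x)\bigr)\dashv g(y)+f(x)\vdash\bigl(yg(y)\bigr).$$
This is a polynomial, because $xf(x)$ and $yg(y)$ are polynomials and (1) kills the poles of the other two factors. Moreover,
$$N(x,-x)=x\bigl(f(x)\dashv g(-x)-f(x)\vdash g(-x)\bigr)$$
has coefficients in $D$. So $N\in(x+y)A[x,y]+D[x]$, and therefore $f*g\in C_{\{1,2\}}$. The rules (3) are evident from $(\star)$.

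**Step 2. $A$ is a subdialgebra of $C^{(0)}$.** The maps $\varepsilon_1$ and $\varepsilon_2$ are the substitutions $(x,y)=(T,0)$ and $(x,y)=(0,T)$. For constants $a,b\in A$, they send
$$a*b=\frac{x\,(a\dashv b)+y\,(a\vdash b)}{x+y}$$
to $a\dashv b$ and $a\vdash b$.

**Step 3. The identities hold.** We claim that, for every multilinear $t$ and all $f_1,\dots,f_n\in C$,
$$t^*(f_1,\dots,f_n)=\frac{x_1t_1+\dots+x_nt_n}{x_1+\dots+x_n}, \tag{5}$$
where each $t_i$ is evaluated at $f_1(x_1),\dots,f_n(x_n)$.

By linearity it suffices to treat a monomial $u$, and we use induction on its degree. For a single letter there is nothing to prove. Let $u=vw$. By induction, $v^*$ is a combination of the $v_i$ with coefficients $x_i/s_I$, and $w^*$ is a combination of the $w_j$ with coefficients $x_j/s_J$. Each family of coefficients sums to $1$, so (2) gives
$$v^*\dashv w^*=\sum_{i\in I}\frac{x_i}{s_I}\,u_i,\qquad v^*\vdash w^*=\sum_{j\in J}\frac{x_j}{s_J}\,u_j.$$
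By (4) and $(\star)$,
$$u^*=\frac{s_I\,(v^*\dashv w^*)+s_J\,(v^*\vdash w^*)}{s_I+s_J}
=\frac{\sum_{k\in I\cup J}x_ku_k}{s_{I\cup J}}.$$
This proves (5).

If $A$ is a $\mathrm{Var}$-dialgebra and $t\in\Sigma$, then every $t_i$ vanishes, so $t^*=0$ by (5). Thus $C$ is a $\mathrm{Var}$-conformal algebra. $\blacksquare$

## 4. Complements

### 4.1. Rank and identities

If $A=B\oplus D$ as a vector space, then $C$ is the free $\Bbbk[T]$-module on $B\oplus T^{-1}D$. So its rank is $\dim A$.

Evaluate (5) at constants and compare the coefficients of the $x_i$ in the numerator. This shows that $C$ satisfies $t^*=0$ *if and only if* $A$ satisfies $t_1=\dots=t_n=0$.

### 4.2. Current algebras

For an ordinary algebra $R$, the current algebra $\operatorname{Cur}R$ is $R[T]$ with $F*G=F(x)G(y)$. By (4), its iterated products are
$$t^*(F_1,\dots,F_n)=t\bigl(F_1(x_1),\dots,F_n(x_n)\bigr).$$
Pozhidaev's algebra is $\hat A=(A/D)\oplus A$ with the product
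$$(\bar a,b)(\bar c,d)=\bigl(\overline{a\vdash c},\; b\dashv c+a\vdash d\bigr).$$
It is well defined by (1) and the equality $\overline{a\vdash c}=\overline{a\dashv c}$.

**Corollary** ([9], [3]). *If $A$ is a $\mathrm{Var}$-dialgebra, then $\hat A\in\mathrm{Var}$ and $A$ embeds in $(\operatorname{Cur}\hat A)^{(0)}$.*

*Proof.* For $f\in C$, both $\bar f$ and $Tf$ are polynomials. So $\Phi(f)=(\bar f,Tf)$ defines an injective $\Bbbk[T]$-linear map $C\to\operatorname{Cur}\hat A$. It is a homomorphism, since
$$\Phi(f)*\Phi(g)=\bigl(\overline{f(x)\vdash g(y)},\,N(x,y)\bigr)=\bigl(\overline{f*g},\,(x+y)(f*g)\bigr).$$
Restricting $\Phi$ to $A$ gives the embedding.

For $t\in\Sigma$ and $a_i\in A$, apply $\Phi$ to the equality $t^*(a_1,\dots,a_n)=0$. We obtain
$$t\bigl((\bar a_1,x_1a_1),\dots,(\bar a_n,x_na_n)\bigr)=0.$$
For $S\subseteq\{1,\dots,n\}$, the coefficient of $\prod_{i\in S}x_i$ is the value of $t$ at the arguments $(0,a_i)$ for $i\in S$ and $(\bar a_i,0)$ for $i\notin S$. Such elements span $\hat A$, so $t=0$ holds in $\hat A$. $\square$

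### 4.3. Leibniz algebras

Let $A$ be a left Leibniz algebra, and put $a\vdash b=[a,b]$ and $a\dashv b=-[b,a]$. The Leibniz identity gives $[[a,b]+[b,a],c]=0$, which is (1).

As in [4], define the Lie variety by
$$z_1z_2+z_2z_1\qquad\text{and}\qquad z_1(z_2z_3)-(z_1z_2)z_3-z_2(z_1z_3).$$
For the first polynomial, each $t_i$ vanishes by the definition of $\dashv$. For the second, each $t_i$ is the Leibniz identity up to sign and renaming of letters. Hence $A$ embeds in the Lie conformal algebra $C$ and, by the Corollary, in a current Lie conformal algebra.

In $\lambda$-bracket notation, where $x=-\lambda$ and $y=T+\lambda$, formula $(\star)$ reads
$$[a_\lambda b]=[a,b]+\lambda\,T^{-1}\bigl([a,b]+[b,a]\bigr)\qquad(a,b\in A).$$

### 4.4. The converse

For completeness we prove the companion statement [4, Theorem 9]. The argument is essentially that of [4] and [6].

Let $H$ be a cocommutative Hopf algebra with counit $\varepsilon$. Pseudo-algebras over $H$ are defined as in §2, with three changes:

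- $\Bbbk[x_I]$ becomes $H^{\otimes I}$.
- The substitution $T\mapsto s_I$ becomes the iterated coproduct $\Delta_I$, acting by right multiplication.
- Condition (3) becomes $H\otimes H$-linearity.

For $F\in H^{\otimes I}$ and $i\in I$, let $F^{(i)}\in H$ be the result of applying $\varepsilon$ to every factor except the $i$-th. Put $\varepsilon_i(F\otimes f)=F^{(i)}f$. This is well defined on $C_I$ by the counit axiom, and $\varepsilon_1,\varepsilon_2$ define $C^{(0)}$ as before.

**Proposition.** *If $C$ is any $\mathrm{Var}$-pseudo-algebra over $H$, then $C^{(0)}$ is a $\mathrm{Var}$-dialgebra.*

*Proof.* Let $P=F\otimes f\in C_I$ and $Q=G\otimes g\in C_J$, and write $f*g=\sum(h\otimes h')\otimes c$. Then
$$P*Q=\sum\bigl(F\Delta_I(h)\otimes G\Delta_J(h')\bigr)\otimes c.$$
For $i\in I$ and $j\in J$, it follows that
$$\varepsilon_i(P*Q)=\sum\varepsilon\bigl(G^{(j)}h'\bigr)\,F^{(i)}h\,c=\varepsilon_i(P)\dashv\varepsilon_j(Q).$$
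Symmetrically, $\varepsilon_j(P*Q)=\varepsilon_i(P)\vdash\varepsilon_j(Q)$. By linearity both formulas hold for all $P\in C_I$ and $Q\in C_J$.

The left side of the first formula does not depend on $j$, and that of the second does not depend on $i$. Applying them to $a*(b*c)$ and $(a*b)*c$ respectively gives (1). By induction on the degree, they also give $\varepsilon_i(u^*)=u_i$ for every monomial $u$. Hence $t^*=0$ implies $t_i=0$ for all $i$. $\square$
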